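\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{The FKG-inequality for compositions via P\'olya's urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kerner--N\'emethi correlation inequality for the
compositions of $n$ into $r$ parts, including its equality case. The proof is a
single induction on $n$, whose step is Chebyshev's sum inequality applied to one
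draw from P\'olya's urn. The same argument covers a family of non-uniform weights
and, in the limit, the cycle type of a random permutation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,\preceq)$ be a finite poset, and write
$\Av_X(f):=\frac{1}{|X|}\sum_{x\in X}f(x)$ for the average of $f:X\to\R$.
Two non-decreasing functions tend to be large at the same points, so one may hope
that they satisfy
\begin{equation}\label{Eq.Correlation}
\Av_X(f)\cdot\Av_X(g)\le\Av_X(fg).
\end{equation}

\begin{Example}
For real numbers $a_i,b_i$ and positive weights $p_i$ with $\sum_i p_i=1$,
expanding the right hand side gives
\begin{equation}\label{Eq.Chebyshev}
\sum_i p_ia_ib_i-\Big(\sum_i p_ia_i\Big)\Big(\sum_i p_ib_i\Big)
=\sum_{i<j}p_ip_j(a_i-a_j)(b_i-b_j).
\end{equation}
This is non-negative if the two sequences are similarly ordered, which is
Chebyshev's sum inequality, \cite[\S2.17]{HLP}. In particular,
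\eqref{Eq.Correlation} holds on every chain.
\end{Example}

Fortuin, Kasteleyn and Ginibre \cite{FKG} extended \eqref{Eq.Correlation} from
chains to all finite distributive lattices, where the uniform measure can even be
replaced by any log-supermodular one.

\subsection{}
Kerner and N\'emethi \cite[Theorem 3.1]{KN} found an instance of
\eqref{Eq.Correlation} which the FKG theorem does not cover. Their poset is the
set $\cK_{n,r}$ of compositions with the dominance order, and one of the two
functions is required to be symmetric, cf.\ Theorem \ref{Thm.Main}. From this
they derived generalizations of the Alexandrov--Fenchel and Teissier inequalities.

Their proof, the only earlier one we know of, passes to indicator functions and
stratifies $\cK_{n,r}$ by the number of zero parts. A double induction on $(n,r)$,
involving binomial identities and summation by parts, shows that the density of a
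symmetric upward closed set grows along the strata. A second double induction
then gives the inequality.

In this note we keep $r$ fixed and compare $\cK_{n,r}$ with $\cK_{n-1,r}$, using
an operator $U$ which averages a function over the $r$ ways of adding one unit to
a composition. The whole induction step is the line
\[
\Av(fg)=\Av\big(U(fg)\big)\ge\Av(Uf\cdot Ug)\ge\Av(Uf)\Av(Ug)=\Av(f)\Av(g).
\]
The first inequality is Chebyshev's. The second is the inductive assumption. It
applies because of one identity, equation \eqref{Eq.Key}, which also settles the
equality case. The proof uses no outside result.

\subsection{}
The ingredients have a long history. The operator $U$ is one step of the urn of
Eggenberger and P\'olya \cite{EP}, which is well known to generate the uniform
measure on compositions. Proving positive correlation by conditioning, one
monotone step at a time, goes back to Harris \cite{Harris60} and to Esary,
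Proschan and Walkup \cite{EPW}; for Markov processes and general posets see
\cite{Harris77}, \cite{Lindqvist}. The preservation of Schur-convexity by
multinomial and P\'olya-type distributions was studied in \cite{Rinott},
\cite{NPS}, and Step 3 below is an elementary statement of that kind.
Bufetov and Gorin \cite{BG} proved that the random removal of a box from a Young
diagram respects the dominance order. They use the fact that the diagrams
obtained by removing a box from a given one form a chain; Step 4 rests on the
analogous fact for adding a unit. Finally, the symmetrization in Step 1 is taken
from \cite{KN}. What we contribute is the observation that these ideas combine
into a direct proof.

\subsection{}
As an application, in \S\ref{Sec.Weights} we vary the weights of the urn and get
the same inequality for other measures on compositions and partitions. That
section plays no role in the proof of Theorem \ref{Thm.Main}.

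\section{The poset $\cK_{n,r}$}

\subsection{Compositions}
For $n\ge0$ and $r\ge1$ put
\[
\cK_{n,r}:=\{\uk=(k_1,\dots,k_r)\in\Z_{\ge0}^r\ :\ k_1+\cdots+k_r=n\}.
\]
The symmetric group $\Xi_r$ acts on this set by permuting the parts. We denote the
standard basis of $\Z^r$ by $e_1,\dots,e_r$. The symbol $\Av(f)$ always means the
average of $f$ over the set on which it is defined.

\subsection{The dominance order}
One goes down in this order by moving a unit from one part to another part which
is smaller by at least two. In other words, $\succeq$ is the reflexive and
transitive closure of the relations
\[
\uk+e_i\succeq\uk+e_j,\qquad\text{where }\uk\in\cK_{n-1,r}\text{ and }k_i>k_j.
\]
This is the order of \cite[\S2.2]{KN}. It is $\Xi_r$-invariant, and on the orbits
it induces the usual dominance order of partitions, \cite{Brylawski}.

\subsection{Differences}
For $f:\cK_{n,r}\to\R$ and $\uk\in\cK_{n-1,r}$ put
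\[
\Delta_{ij}f(\uk):=f(\uk+e_i)-f(\uk+e_j).
\]
Thus $f$ is non-decreasing iff $\Delta_{ij}f(\uk)\ge0$ whenever $k_i>k_j$.
We call $f$ \emph{Schur-convex} if it is non-decreasing and $\Xi_r$-invariant.
Invariance gives $\Delta_{ij}f(\uk)=0$ for $k_i=k_j$, so a Schur-convex function
satisfies
\begin{equation}\label{Eq.Sign}
\Delta_{ij}f(\uk)\ge0\quad\text{whenever }k_i\ge k_j.
\end{equation}
Any two compositions are connected by moves of one unit, and
$\Delta_{ji}=-\Delta_{ij}$. Hence a Schur-convex $f$ is non-constant iff
\begin{equation}\label{Eq.Nonconstant}
\Delta_{ij}f(\uk)>0\quad\text{for some }\uk,i,j\text{ with }k_i>k_j.
\end{equation}

\section{The inequality for averages}

\begin{Theorem}[Kerner--N\'emethi]\label{Thm.Main}
Let $f,g:\cK_{n,r}\to\R$, where $f$ is $\Xi_r$-invariant and non-decreasing.
Let $\tg(\ux)$ be the average of $g$ over the $\Xi_r$-orbit of $\ux$.
\begin{enumerate}
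\item[(a)] If $g$ is non-decreasing then $\Av(f)\Av(g)\le\Av(fg)$.
\item[(b)] If $g$ is non-increasing then $\Av(f)\Av(g)\ge\Av(fg)$.
\item[(c)] In either case equality holds iff $f$ or $\tg$ is constant.
\end{enumerate}
\end{Theorem}

\begin{Example}
As noted in \cite{KN}, the invariance of $f$ cannot be dropped. On $\cK_{2,2}$ the
indicator functions of the points $(2,0)$ and $(0,2)$ are non-decreasing, have
positive averages, and have zero product.
\end{Example}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
\textbf{Step 1. Symmetrization.}
Replacing $g$ by $-g$ exchanges (a) and (b), so let $g$ be non-decreasing. Then
$\tg=\frac1{r!}\sum_{\sigma\in\Xi_r}g\circ\sigma$ is Schur-convex, and replacing
$g$ by $\tg$ changes neither $\Av(g)$ nor $\Av(fg)$. Equality is clear when a
factor is constant. So it remains to prove:
\begin{quote}
\emph{If $f,g$ are Schur-convex on $\cK_{n,r}$ then $\Av(fg)\ge\Av(f)\Av(g)$, and
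the inequality is strict if neither function is constant.}
\end{quote}
We use induction on $n$. For $n\le1$ every invariant function is constant, so
assume $n\ge2$.

\medskip\noindent
\textbf{Step 2. The urn preserves averages.}
For $h:\cK_{n,r}\to\R$ define $Uh:\cK_{n-1,r}\to\R$ by
\[
Uh(\uk):=\sum_{i=1}^r p_i(\uk)\,h(\uk+e_i),\qquad
p_i(\uk):=\frac{k_i+1}{n+r-1}.
\]
The weights $p_i(\uk)$ are positive and add up to $1$. In $\sum_\uk Uh(\uk)$ the
value $h(\ux)$ occurs with total coefficient
$\sum_i\frac{x_i}{n+r-1}=\frac{n}{n+r-1}$, which does not depend on $\ux$. Thus
$\Av(Uh)$ is a fixed multiple of $\Av(h)$, and taking $h=1$ we see that
\begin{equation}\label{Eq.Average}
\Av(Uh)=\Av(h).
\end{equation}

\medskip\noindent
\textbf{Step 3. The urn preserves Schur-convexity.}
Let $f$ be Schur-convex. Clearly $Uf$ is $\Xi_r$-invariant. Take
$\um\in\cK_{n-2,r}$ with $m_i>m_j$. By definition,
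\[
(n+r-1)\,Uf(\um+e_i)=\sum_{s=1}^r(m_s+1)f(\um+e_s+e_i)+f(\um+2e_i).
\]
Subtract the same formula for $j$, and use
$f(\um+2e_i)-f(\um+2e_j)=\Delta_{ij}f(\um+e_i)+\Delta_{ij}f(\um+e_j)$.
With Kronecker's $\delta$, the result is
\begin{equation}\label{Eq.Key}
(n+r-1)\,\Delta_{ij}(Uf)(\um)
=\sum_{s=1}^r(m_s+1+\delta_{si}+\delta_{sj})\,\Delta_{ij}f(\um+e_s).
\end{equation}
Since $m_i\ge m_j+1$, the $i$-th part of each $\um+e_s$ is at least its $j$-th
part. By \eqref{Eq.Sign} all the summands are non-negative, so $Uf$ is
Schur-convex.

Moreover, if $n\ge3$ and $f$ is non-constant, then $Uf$ is non-constant. Indeed,
take $\uk,i,j$ as in \eqref{Eq.Nonconstant}. We can write $\uk=\um+e_s$ with
$m_i>m_j$: choose any $s\ne i$ with $k_s>0$, and if there is none, so that
$\uk=(n-1)e_i$, choose $s=i$. For this $\um$ the $s$-th summand in \eqref{Eq.Key}
is positive.

\medskip\noindent
\textbf{Step 4. Chebyshev's inequality.}
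Let $f,g$ be Schur-convex. For each $\uk\in\cK_{n-1,r}$, identity
\eqref{Eq.Chebyshev} gives
\begin{equation}\label{Eq.Local}
U(fg)(\uk)-Uf(\uk)\,Ug(\uk)
=\sum_{i<j}p_i(\uk)p_j(\uk)\,\Delta_{ij}f(\uk)\,\Delta_{ij}g(\uk).
\end{equation}
By \eqref{Eq.Sign} the two differences in each summand are both $\ge0$ if
$k_i\ge k_j$, and both $\le0$ otherwise. Hence $U(fg)\ge Uf\cdot Ug$. By Step 3
the inductive assumption applies to $Uf,Ug$. Together with \eqref{Eq.Average}
this yields
\[
\Av(fg)=\Av\big(U(fg)\big)\ge\Av(Uf\cdot Ug)\ge\Av(Uf)\Av(Ug)=\Av(f)\Av(g).
\]

Suppose now that neither $f$ nor $g$ is constant. If $n\ge3$, the same holds for
$Uf,Ug$ by Step 3, so the second inequality is strict by induction. If $n=2$, then
\eqref{Eq.Nonconstant} and invariance give $\Delta_{12}f(e_1)>0$ and
$\Delta_{12}g(e_1)>0$. Thus \eqref{Eq.Local} is positive at $\uk=e_1$, and the
first inequality is strict.
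\end{proof}

\section{An application to weighted averages}\label{Sec.Weights}

\subsection{Other urns}
Fix $t\ge0$. For $\ux\in\cK_{n,r}$ and $h:\cK_{n,r}\to\R$ put
\[
w_t(\ux):=\frac{n!}{x_1!\cdots x_r!}\prod_{i=1}^r\prod_{q=0}^{x_i-1}(1+qt),
\qquad
\Av^t(h):=\frac{\sum_\ux w_t(\ux)h(\ux)}{\sum_\ux w_t(\ux)}.
\]
These are the P\'olya distributions. The value $t=1$ gives the uniform measure,
and $t=0$ gives the multinomial one.

\begin{Proposition}\label{Thm.Weighted}
Theorem \ref{Thm.Main} holds with $\Av^t$ in place of $\Av$.
\end{Proposition}

\begin{proof}
The weight $w_t$ is positive and $\Xi_r$-invariant, so Step 1 is unchanged.
In Step 2 take $p_i(\uk):=(1+tk_i)/N$, where $N:=r+t(n-1)$. For $\ux=\uk+e_i$ we
have $w_t(\uk)(1+tk_i)=w_t(\ux)\,x_i/n$. Therefore
$\sum_\uk w_t(\uk)Uh(\uk)=\frac1N\sum_\ux w_t(\ux)h(\ux)$, and
$\Av^t(Uh)=\Av^t(h)$ follows as before. Equation \eqref{Eq.Key} becomes
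\[
N\,\Delta_{ij}(Uf)(\um)
=\sum_{s=1}^r\big(1+t(m_s+\delta_{si}+\delta_{sj})\big)\,\Delta_{ij}f(\um+e_s).
\]
The coefficients are still positive, and the rest of Steps 3 and 4 applies as it
stands.
\end{proof}

\subsection{Cycle types}
A function on the partitions of $n$ can be evaluated at the cycle type of a
permutation, and thus becomes a function on $\Xi_n$.

\begin{Corollary}
Let $f,g$ be real functions on the partitions of $n$, non-decreasing in the
dominance order. Then $\Av_{\Xi_n}(f)\Av_{\Xi_n}(g)\le\Av_{\Xi_n}(fg)$.
\end{Corollary}

\begin{proof}
For $r\ge n$, sorting the parts turns $f,g$ into Schur-convex functions on
$\cK_{n,r}$. Apply Proposition \ref{Thm.Weighted} with $t=r$, and let
$r\to\infty$. A partition with $\ell$ non-zero parts, $a_j$ of them equal to $j$,
comes from $r(r-1)\cdots(r-\ell+1)/\prod_j a_j!$ compositions. The weight of each
of them is asymptotic to $n!\,r^{n-\ell}/\prod_j j^{a_j}$. Their total weight,
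divided by $r^n$, therefore tends to $n!/\prod_j j^{a_j}a_j!$, the number of
permutations of this cycle type. Hence the weighted averages converge to the
averages over $\Xi_n$.
\end{proof}

\end{document}
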